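\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hH}{\widehat{H}}
\newcommand{\spr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of AC spectrum]{A short proof of absolutely continuous spectrum for quasi-periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{absolutely continuous spectrum, quasi-periodic operators, Aubry duality}

\begin{abstract}
We give a short, self-contained proof of Kr\"uger's theorem: on $\Z^d$, a weak analytic quasi-periodic potential leaves absolutely continuous spectrum, for most frequencies and every phase.
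\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq1$ and a real-analytic function $f:\T^d\to\R$, where $\T=\R/\Z$. For $\lambda>0$ and $\alpha,x\in\T^d$, define an operator on $\ell^2(\Z^d)$ by
\begin{equation}
 H_{\lambda,\alpha,x}u(n)=\sum_{|m-n|_1=1}u(m)+\lambda f(x+n\star\alpha)u(n),
 \qquad (n\star\alpha)_j=n_j\alpha_j .
\end{equation}
We reprove the main theorem of Kr\"uger \cite{K}, together with the measure estimate stated after it there.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $\lambda_0>0$ with the following property. For each $\lambda\in(0,\lambda_0)$ there is a set $\mathcal A_\lambda\subseteq\T^d$ with $|\mathcal A_\lambda|\geq1-\eps$ such that, for all $\alpha\in\mathcal A_\lambda$ and all $x\in\T^d$, the absolutely continuous spectrum of $H_{\lambda,\alpha,x}$ is nonempty and
\begin{equation}\label{eq:size}
 \big|[-2d,2d]\setminus\sigma_{\mathrm{ac}}(H_{\lambda,\alpha,x})\big|\leq\eps .
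\end{equation}
\end{theorem}

Like \cite{K}, we leave open whether the spectrum is purely absolutely continuous.

\bigskip

In dimension one, results of this kind go back to Dinaburg and Sinai \cite{DS} and Eliasson \cite{E}. Proofs through the duality of Aubry and Andr\'e \cite{AA} are given in \cite{BJ,AJ}. In higher dimensions the basic tool is the multiscale analysis of Bourgain, Goldstein and Schlag \cite{BGS} for $d=2$ and of Bourgain \cite{B07} for all $d$. Jitomirskaya, Liu and Shi \cite{JLS} streamlined it and extended it to long-range operators. Karpeshina, Parnovski and Shterenberg \cite{KPS} used a related analysis to obtain absolutely continuous spectrum at high energies in $\R^d$.

The proof in \cite{K} imports adapted forms of Bourgain's Green's function estimates and of his frequency elimination. It then runs a second induction, which follows a simple eigenvalue of the dual operator through growing boxes, and finally builds a partial isometry out of the limiting eigenfunctions.

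\bigskip

We also work with the dual operator, but we import neither of Bourgain's results, and there is only one induction. The savings come from four places.
\begin{enumerate}
\item The eigenvalue is defined in one step, as a Lipschitz function of all parameters, before any eigenfunction is known to exist. No separation of eigenvalues is needed.
\item Green's functions are replaced by one inequality valid for all bounded sequences. Resonance is measured without boundary conditions. Thus there are no resolvent expansions, no special regions near the boundary of a box, and no decay rates to track.
\item Frequencies are eliminated by counting sign vectors and by an elementary bound on tubes. The Yomdin--Gromov parametrization is not used.
\item Bloch waves give an intertwining operator that is bounded below. This treats every $x$ at once and needs no orthogonality.
\end{enumerate}
Beyond textbook analysis, we cite only three general facts: Cartan's lower bound for a holomorphic function, quantifier elimination with polynomial bounds, and the bound on the number of sign vectors of polynomials. They are stated where they are used.

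Several ideas are borrowed. The plan of the induction, with a resonance-free annulus and Cartan's estimate for a Schur complement, comes from \cite{BGS,B05,B07}. Proposition~\ref{prop:annulus} is a version of the key claim of \cite{B07}, and its proof follows his outline with different proofs of the steps. Splitting off one equation and extending a function from a Cantor set of parameters are standard in KAM theory; see \cite{CW}. Removing resonances by comparing slopes appears in \cite{GS}, and the frequency serves as a fast variable in \cite{K}. Eigenfunctions close to plane waves are also the route to absolute continuity in \cite{KPS}. Tube bounds of the kind we use are classical; see \cite{YC}.

\section{Strategy of the proof}

We write $|n|$ for the maximum norm, $\Lambda_N=\{n\in\Z^d:|n|\leq N\}$ and $e(t)=\E^{2\pi\mathrm it}$. Constants $C,c>0$ depend only on $d$ and $f$, and $\lambda\leq1$. By analyticity, $|\hat f(k)|\leq C\E^{-c|k|}$. The dual operator is
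\begin{equation}
 \hH_{\alpha,\theta}\psi(n)=W(\theta+n\star\alpha)\psi(n)+\lambda T\psi(n),\qquad\theta\in\T^d,
\end{equation}
where
\[
 W(\theta)=\sum_{j=1}^d2\cos(2\pi\theta_j),\qquad T\psi(n)=\sum_{k\in\Z^d}\hat f(k)\psi(n-k).
\]
It is bounded and self-adjoint. Translating the lattice by $n$ turns $\hH_{\alpha,\theta}$ into $\hH_{\alpha,\theta+n\star\alpha}$. We often write just $\hH$, and $\hH^\Lambda$ is its restriction to $\ell^2(\Lambda)$. We shall use the elementary bound
\begin{equation}\label{eq:cos}
 |\{t\in\T:|2\cos(2\pi t)-y|\leq\delta\}|\leq C\delta^{1/2}\qquad(y\in\R).
\end{equation}

We look for eigenfunctions in the compact subset of $\ell^1(\Z^d)$ given by
\[
 \mathcal K=\{\psi:\ \psi(0)=1,\ |\psi(n)|\leq\lambda^{1/2}|n|^{-d-1}\text{ for }n\neq0\}.
\]

\begin{theorem}\label{thm:eigen}
Let $\eps>0$. For all small $\lambda$ there is a function $\gamma:\T^d\times\T^d\to\R$ such that:
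\begin{enumerate}
\item $\gamma(\theta,\alpha)-W(\theta)$ is bounded by $C\lambda$ and is $C\lambda$-Lipschitz in $(\theta,\alpha)$.
\item The compact set $\mathcal G$ of those $(\theta,\alpha)$ for which $\hH_{\alpha,\theta}\psi=\gamma(\theta,\alpha)\psi$ has a solution $\psi\in\mathcal K$ satisfies $|\mathcal G|\geq1-\eps$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:eigen} derives this from the next theorem, which handles the small divisors. For a bounded sequence $u$, put
\[
 \|u\|_{n,L}=\sup_m\E^{-|m-n|/L}|u(m)|.
\]

\begin{definition}
Given $(\theta,E,\alpha)$, a site $n$ is \emph{$L$-regular} if every bounded $u$ satisfies
\begin{equation}\label{eq:reg}
 |u(n)|\leq\tfrac12\|u\|_{n,L}+\E^{L}\|(\hH_{\alpha,\theta}-E)u\|_{n,L}.
\end{equation}
\end{definition}

Energies will always lie in $\mathcal I=[-2d-1,2d+1]$.

\begin{theorem}\label{thm:reg}
There is an integer $a=a(d)\geq2$ with the following property. Let $L_0$ be a large integer, let $L_{k+1}=L_k^a$, and let $\lambda$ be small in terms of $L_0$. Then there is $\Omega\subseteq\T^d$ with $|\Omega|\geq1-1/L_0$ such that, for $\alpha\in\Omega$, $\theta\in\T^d$, $E\in\mathcal I$ and $k\geq2$, every site $n$ is either $L_k$-regular or satisfies
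\begin{equation}\label{eq:res}
 \dist\big(E,\sigma(\hH^{\Lambda_N}_{\alpha,\theta+n\star\alpha})\big)\leq\E^{-L_{k-1}}
 \quad\text{for some integer }N\leq L_k .
\end{equation}
\end{theorem}

Its proof occupies Sections~\ref{sec:reg}--\ref{sec:apriori}. First we deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta>0$ be small and apply Theorem~\ref{thm:eigen} with $\delta^{2d}$ in place of $\eps$. Let $\mathcal A_\lambda$ be the set of $\alpha$ over which the fiber of $\mathcal G$ has measure at least $1-\delta^d$. By Markov's inequality, $|\mathcal A_\lambda|\geq1-\delta^d$. Fix $\alpha\in\mathcal A_\lambda$ and $x\in\T^d$, drop $\alpha$ from $\gamma$, and put
\[
 G=\{\theta:(\theta,\alpha)\in\mathcal G,\ |\sin(2\pi\theta_1)|\geq\lambda^{1/2}\}.
\]
For small $\lambda$ we have $|G|\geq1-2\delta^d$. By Theorem~\ref{thm:eigen}(1), the map $\theta_1\mapsto\gamma(\theta)$ is bi-Lipschitz on each of the two arcs where $|\sin(2\pi\theta_1)|\geq\lambda^{1/2}$. So, by Fubini's theorem, the nonzero measure $\nu(Z)=|G\cap\gamma^{-1}(Z)|$ is absolutely continuous.

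The pairs $(\theta,\psi)\in G\times\mathcal K$ with $\hH_{\alpha,\theta}\psi=\gamma(\theta)\psi$ form a compact set. Hence we can choose an eigenfunction $\psi_\theta$ that is Borel in $\theta\in G$. The Bloch wave
\[
 u_\theta(m)=\sum_n\psi_\theta(n)\,e(n\cdot x)\,e\big(m\cdot(\theta+n\star\alpha)\big)
\]
solves $H_{\lambda,\alpha,x}u_\theta=\gamma(\theta)u_\theta$ pointwise. Indeed, the Laplacian multiplies $\psi_\theta(n)$ by $W(\theta+n\star\alpha)$, and multiplication by $f(x+m\star\alpha)$ replaces $\psi_\theta$ by $T\psi_\theta$.

For $g\in L^2(G)$ set $Ug(m)=\int_Gg(\theta)u_\theta(m)\,d\theta$. By Parseval's identity, the $n$th term of $u_\theta$ contributes a sequence of $\ell^2$ norm $\|g\,\psi_\bullet(n)\|_{L^2(G)}$. This equals $\|g\|$ for $n=0$, and its sum over $n\neq0$ is at most $C\lambda^{1/2}\|g\|$. Therefore
\[
 \tfrac12\|g\|\leq\|Ug\|\leq2\|g\|,\qquad H_{\lambda,\alpha,x}Ug=U(\gamma g).
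\]
The second identity extends to polynomials, and then to bounded Borel functions, of the two self-adjoint operators. Thus the spectral measure of the vector $U1$ satisfies
\[
 \|\chi_Z(H_{\lambda,\alpha,x})U1\|^2=\|U(\chi_Z\circ\gamma)\|^2\in[\tfrac14\nu(Z),4\nu(Z)].
\]
It is therefore nonzero and absolutely continuous.

Now let $Z$ be the set in \eqref{eq:size}. Then $\nu(Z)=0$, so $|\gamma^{-1}(Z)|\leq2\delta^d$. Consider the disjoint paths
\[
 t\mapsto(t,t+y_2,\dots,t+y_d),\qquad 0\leq t\leq\tfrac12,\quad y\in[0,\delta]^{d-1}.
\]
By Fubini's theorem, on one of them the set of $t$ with $\gamma\in Z$ has measure at most $2\delta$. Along this path $\gamma$ is $C$-Lipschitz and, for $\lambda\leq\delta$, takes every value in $[-2d+C\delta,2d-C\delta]$. Hence $|Z|\leq C\delta$, and it remains to choose $\delta$ small in terms of $\eps$.
\end{proof}

\section{The eigenvalue function: Proof of Theorem~\ref{thm:eigen}}\label{sec:eigen}

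Let $\mathcal P$ be the set of $\omega=(\theta,E,\alpha)\in\T^d\times\mathcal I\times\T^d$ for which some $\psi\in\mathcal K$ satisfies $(\hH_{\alpha,\theta}-E)\psi(n)=0$ at all $n\neq0$. The next lemma solves the remaining equation, at $n=0$, without any information about $\mathcal P$.

\begin{lemma}\label{lem:gamma}
For small $\lambda$ there is a function $\gamma$ satisfying Theorem~\ref{thm:eigen}(1) such that $(\theta,\gamma(\theta,\alpha),\alpha)\in\mathcal P$ implies $(\theta,\alpha)\in\mathcal G$.
\end{lemma}

\begin{proof}
Given $\omega\in\mathcal P$ and a corresponding $\psi$, put $D(n)=W(\theta+n\star\alpha)-E$ and $\Sigma=\lambda T\psi(0)$. Then $|\Sigma|\leq C\lambda$ and $(D+\lambda T)\psi=(D(0)+\Sigma)\delta_0$. Take a second pair $\omega',\psi'$. Subtracting $\spr{(D'+\lambda T)\psi'}{\psi}$ from $\spr{\psi'}{(D+\lambda T)\psi}$ gives
\[
 \Sigma-\overline{\Sigma'}=\sum_{n\neq0}(D(n)-D'(n))\overline{\psi'(n)}\psi(n).
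\]
Since $|D(n)-D'(n)|\leq C|n|\dist(\omega,\omega')$, the right side is at most $C\lambda\dist(\omega,\omega')$ in modulus. So $\Sigma$ is real, depends only on $\omega$, and is $C\lambda$-Lipschitz on $\mathcal P$.

Extend it to $\T^d\times\mathcal I\times\T^d$ by the formula $\inf_{\omega'\in\mathcal P}[\Sigma(\omega')+C\lambda\dist(\omega,\omega')]$, or by zero if $\mathcal P$ is empty. The extension is $C\lambda$-Lipschitz and bounded by $C\lambda$. Thus
\[
 E\mapsto W(\theta)+\Sigma(\theta,E,\alpha)
\]
is a contraction of $\mathcal I$. Its fixed point $\gamma(\theta,\alpha)$ is $C$-Lipschitz, so $\gamma-W=\Sigma(\theta,\gamma,\alpha)$ has the required bounds. Finally, at $E=\gamma$ we have $D(0)+\Sigma=0$, which is the equation at $n=0$.
\end{proof}

Next we give a criterion for membership in $\mathcal P$.

\begin{lemma}\label{lem:exist}
Let $\lambda$ be small and $E\in\mathcal I$. Suppose that
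\begin{enumerate}
\item $|W(\theta+n\star\alpha)-E|\geq\lambda^{1/4}$ for $0<|n|<L_2^4$;
\item $n$ is $L_k$-regular whenever $k\geq2$ and $L_k^4\leq|n|<L_{k+1}^4$.
\end{enumerate}
Then $(\theta,E,\alpha)\in\mathcal P$.
\end{lemma}

\begin{proof}
Let $u$ be finitely supported with $u(0)=0$. Put $g=(\hH-E)u$ and
\[
 X=\sup_n\E^{-\sqrt{|n|}}|u(n)|,\qquad Y=\sup_{n\neq0}|n|^{-d-1}|g(n)|.
\]
Then $|Tu(n)|\leq C\E^{\sqrt{|n|}}X$. In particular $|g(0)|\leq C\lambda X$, so that
\[
 |g(m)|\leq(1+|m|)^{d+1}(Y+C\lambda X)\quad\text{for all }m.
\]
For a site as in (1),
\[
 \lambda^{1/4}|u(n)|\leq|g(n)|+\lambda|Tu(n)|\leq C\E^{\sqrt{|n|}}(Y+\lambda X).
\]
For a site as in (2), write $L=L_k\leq|n|^{1/4}$. Then $\sqrt{|m|}\leq\sqrt{|n|}+|m-n|/L$, and hence $\|u\|_{n,L}\leq\E^{\sqrt{|n|}}X$. Moreover,
\[
 \E^L\|g\|_{n,L}\leq C\E^L(L|n|)^{d+1}(Y+\lambda X)\leq C\E^{\sqrt{|n|}}(Y+\lambda X).
\]
Combining the two cases with \eqref{eq:reg} gives $X\leq\frac12X+C\lambda^{-1/4}(Y+\lambda X)$. Hence $X\leq C\lambda^{-1/4}Y$ and $|g(0)|\leq C\lambda^{3/4}Y$.

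So $g(0)$ is a bounded linear functional of the sequence $(|n|^{-d-1}g(n))_{n\neq0}\in c_0$. By the Hahn--Banach theorem there are numbers $\psi(n)$, independent of $u$, with
\[
 g(0)=-\sum_{n\neq0}\overline{\psi(n)}g(n),\qquad\sum_{n\neq0}|n|^{d+1}|\psi(n)|\leq C\lambda^{3/4}\leq\lambda^{1/2}.
\]
Set $\psi(0)=1$. Then $\psi\in\mathcal K$ and $\spr{\psi}{(\hH-E)u}=0$. Taking $u=\delta_n$ with $n\neq0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
Take $\gamma$ from Lemma~\ref{lem:gamma}. It suffices to show that the hypotheses of Lemma~\ref{lem:exist} hold at $E=\gamma(\theta,\alpha)$ outside a set of $(\theta,\alpha)$ of measure $\eps$.

If (1) fails at $n$, then $|W(\theta+n\star\alpha)-W(\theta)|\leq2\lambda^{1/4}$. Apply \eqref{eq:cos} in a variable $\alpha_j$ with $n_j\neq0$, and sum over $n$. This shows that (1) fails on a set of measure at most $CL_2^{4d}\lambda^{1/8}$.

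For (2), we discard a set of measure $C/L_0$ and assume that $\alpha\in\Omega$ and $|\sin(2\pi\theta_j)|\geq1/L_0$ for all $j$. If (2) fails at $n$, then Theorem~\ref{thm:reg} gives
\begin{equation}\label{eq:double}
 |\gamma(\theta,\alpha)-\mu(\theta+n\star\alpha,\alpha)|\leq\E^{-L_{k-1}},
\end{equation}
where $\mu(\theta,\alpha)$ is the $i$th eigenvalue of $\hH^{\Lambda_N}_{\alpha,\theta}$ for some $i$ and some $N\leq L_k$. There are at most $CL_k^{d+1}$ such functions $\mu$, and each is $CL_k$-Lipschitz in $\alpha$.

Fix $n$ and $\mu$, choose $j$ with $|n_j|=|n|$, and let $e_j$ be the $j$th unit vector. The measure-preserving flow
\[
 (\theta,\alpha)\mapsto(\theta+te_j,\ \alpha-te_j/n_j)
\]
leaves $\theta+n\star\alpha$ fixed. Along it, the difference in \eqref{eq:double} equals $2\cos(2\pi(\theta_j+t))$ plus a function with Lipschitz constant at most $C\lambda+CL_k/|n|\leq1/L_0$. The condition $|\sin(2\pi(\theta_j+t))|\geq1/L_0$ defines at most three intervals in $[0,1]$. On each of them the difference is monotone, with slope at least $1/L_0$ in modulus. So this condition and \eqref{eq:double} hold together on a set of $t\in[0,1]$ of measure at most $6L_0\E^{-L_{k-1}}$.

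Averaging over the flow gives the same bound for the measure in $(\theta,\alpha)$. The sum over $\mu$ and $n$ is at most
\[
 \sum_{k\geq2}CL_{k+1}^{4d}L_k^{d+1}L_0\,\E^{-L_{k-1}}\leq1/L_0 .
\]
Choose first $L_0$ large and then $\lambda$ small.
\end{proof}

\section{Control of resonances: Proof of Theorem~\ref{thm:reg}}\label{sec:reg}

We view $\T$ as the unit circle in $\R^2$. A subset of a product of circles and lines has \emph{complexity at most $B$} if membership in it is determined by the signs $(+,0,-)$ of at most $B$ real polynomials, of degree at most $B$, in the ambient coordinates.

A set $R\subseteq\T^d\times\R\times\T^d$ is \emph{$p$-thin at $\alpha$} if
\[
 |\{t\in\T:(\theta+te_j,E,\alpha)\in R\}|\leq p\qquad\text{for all }\theta,\ E,\ j.
\]
The induction uses two propositions, proved in Sections~\ref{sec:annulus} and~\ref{sec:apriori}. The first says that orbits avoid a thin set on a wide annulus.

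\begin{proposition}\label{prop:annulus}
There are integers $J\geq1$, $A\geq d+6$ and $C_0\geq1$, depending only on $d$, such that the following holds for all large integers $B$. Put $N_s=B^{A^s}$, and let $R\subseteq\T^d\times\R\times\T^d$ have complexity at most $B$. Then there is $\mathcal E\subseteq\T^d$ with $|\mathcal E|\leq1/B$ such that, if $\alpha\notin\mathcal E$ and $R$ is $B^{-C_0}$-thin at $\alpha$, then for every $(\theta,E)$ there is $s\in\{0,\dots,J-1\}$ with
\[
 (\theta+n\star\alpha,E,\alpha)\notin R\qquad\text{whenever }N_s<|n|\leq N_{s+1}.
\]
\end{proposition}

For a finite set $U\subseteq\Z^d$ and given $(\theta,E,\alpha)$, define
\[
 \kappa(U)=\min\{\|(\hH-E)u\|:\ \|u\|=1,\ \supp u\subseteq U\}.
\]
The norms are those of $\ell^2(\Z^d)$, so the operator itself is not truncated. Thus $\kappa(U)^2$ is the least eigenvalue of the matrix $P_U=\chi_U(\hH-E)^2\chi_U$ on $\ell^2(U)$, and
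\begin{equation}\label{eq:dist}
 \dist(E,\sigma(\hH^U))\leq\kappa(U).
\end{equation}

\begin{proposition}\label{prop:apriori}
Let $U$ be a finite set of $\ell$-regular sites.
\begin{enumerate}
\item We have $\kappa(U)\geq\frac12\E^{-\ell}(\#U)^{-1/2}$.
\item Suppose that $U=\Lambda_M\setminus\Lambda_N$, where $\ell$ is large, $N\geq\ell$ and $M\geq N^{d+6}$. If $\kappa(\Lambda_M)>\exp(-N^{d+4})$, then $0$ is $L$-regular for every $L\geq M$.
\end{enumerate}
\end{proposition}

We also need Cartan's estimate \cite[Lecture 11]{L}. Let $F$ be holomorphic in $|z|<6\varrho$, with $F(0)\neq0$ and $|F|\leq\E^{K}|F(0)|$. Then for $0<\xi<\frac12$,
\begin{equation}\label{eq:cartan}
 |F(t)|\geq\xi^{CK}|F(0)|\quad\text{for $t\in[-\varrho,\varrho]$ outside a set of measure $\xi\varrho$},
\end{equation}
where $C$ is an absolute constant.

\bigskip

Put $a=A^J$ and $p_k=\exp(-L_k^{2/a})$, so that $p_{k+1}=\exp(-L_k^2)$. We define resonant sets $R_k\subseteq\T^d\times\mathcal I\times\T^d$ as follows. For $k=0,1$, let
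\[
 R_k=\{|W(\theta)-E|\leq\E^{-L_k}\}.
\]
For $k\geq1$, write
\[
 N_s=L_k^{A^s},\qquad U_s=\Lambda_{N_{s+1}}\setminus\Lambda_{N_s},\qquad\rho=\E^{-2L_{k-1}},\qquad\eta_s=\exp(-N_s^{d+4}).
\]
Thus $N_0=L_k$ and $N_J=L_{k+1}$. Let
\begin{equation}\label{eq:defR}
 R_{k+1}=\bigcup_{s=0}^{J-1}\big\{\kappa(U_s)>\rho\ \text{ and }\ \kappa(\Lambda_{N_{s+1}})\leq\eta_s\big\}.
\end{equation}

For $U\subseteq\Lambda_L$, the entries of $P_U$ are polynomials of degree at most $2L+2$ in $E$ and in the sines and cosines of $2\pi\theta_j$ and $2\pi\alpha_j$. The inequality $\kappa(U)>y\geq0$ says that all leading principal minors of $P_U-y^2$ are positive. Hence $R_k$ has complexity at most $L_k^{d+2}\leq L_{k+1}$.

For each $k\geq1$, apply Proposition~\ref{prop:annulus} to $R_{k-1}$ with $B=L_k$, and call the exceptional set $\mathcal E_k$. Let $\Omega$ be the complement of $\bigcup_k\mathcal E_k$. Then $|\Omega|\geq1-1/L_0$.

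\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Fix $\alpha\in\Omega$. We prove by induction on $k$:
\begin{enumerate}
\item[(a$_k$)] $R_k$ is $p_k$-thin at $\alpha$.
\item[(b$_k$)] If $E\in\mathcal I$ and $(\theta+n\star\alpha,E,\alpha)\notin R_k$, then $n$ is $L_k$-regular.
\end{enumerate}
The theorem follows from (b$_k$), \eqref{eq:defR} and \eqref{eq:dist}. By translation, it suffices to prove (b$_k$) for $n=0$. Note that $\#\Lambda_{L_{k+1}}$ is bounded by a fixed power of $L_{k-1}$.

\emph{The initial scales.} For $k=0,1$, statement (a$_k$) follows from \eqref{eq:cos}. Outside $R_k$ we have
\[
 |u(0)|\leq\E^{L_k}\big(|(\hH-E)u(0)|+C\lambda\|u\|_{0,L_k}\big).
\]
This gives (b$_k$) once $C\lambda\E^{L_1}\leq\frac12$.

From now on let $k\geq1$, and assume both statements at $k-1$ and at $k$.

\emph{Proof of} (b$_{k+1}$). Let $(\theta,E,\alpha)\notin R_{k+1}$. Since $p_{k-1}\leq L_k^{-C_0}$, Proposition~\ref{prop:annulus} and (b$_{k-1}$) give an $s$ such that all sites of $U_s$ are $L_{k-1}$-regular. By Proposition~\ref{prop:apriori}(1), $\kappa(U_s)>\rho$. Then \eqref{eq:defR} forces $\kappa(\Lambda_{N_{s+1}})>\eta_s$. By Proposition~\ref{prop:apriori}(2), the origin is $L_{k+1}$-regular.

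\emph{Proof of} (a$_{k+1}$). Fix $E$, a circle $t\mapsto\theta+te_j$, and $s$. Write $N=N_s$, $M=N_{s+1}$, $U=U_s$ and $\eta=\eta_s$. Let $Z$ be the set of $t$ at which $\kappa(U)>\rho$ and $\kappa(\Lambda_M)\leq\eta$. Put $r=c\rho^2$ with $c$ small. We claim that
\begin{equation}\label{eq:local}
 |Z\cap[t_*-r/20,t_*+r/20]|\leq r\E^{-2L_k^2}\qquad\text{for each }t_*\in Z.
\end{equation}
Since $C/r$ such intervals cover $Z$, and $s$ takes $J$ values, this implies (a$_{k+1}$). We may assume $t_*=0$.

The matrix $P(t)=P_{\Lambda_M}$ is entire in $t$, and $P$ and $P'$ are bounded by $C$ for $|t|\leq1$. Split it into blocks, with index $1$ for $\Lambda_N$ and index $2$ for $U$. Since $P_{22}(0)\geq\rho^2$, we have $\|P_{22}(t)^{-1}\|\leq2\rho^{-2}$ for complex $|t|\leq r$. On this disc define
\[
 D(t)=P_{11}-P_{12}P_{22}^{-1}P_{21},\qquad F(t)=\det D(t).
\]
With $q=\#\Lambda_N$, we have $|F|\leq(C\rho^{-2})^q\leq\E^{qL_k}$. For real $t$ and $v\in\ell^2(\Lambda_N)$, completing the square gives
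\begin{equation}\label{eq:schur}
 \spr{v}{D(t)v}=\min_{\supp w\subseteq U}\|(\hH-E)(v+w)\|^2 .
\end{equation}
In particular, $\kappa(\Lambda_M)^2\leq D(t)\leq C$.

We first find a point where $F$ is not too small. By (a$_k$) and (b$_k$), all sites of $\Lambda_M$ are $L_k$-regular except for $t$ in a set of measure at most $p_k\#\Lambda_M$. This is less than $r/10$, because $p_k=\exp(-L_{k-1}^2)$. Choose a real $t_0$ outside that set with $|t_0|\leq r/20$. At $t_0$, Proposition~\ref{prop:apriori}(1) gives $\kappa(\Lambda_M)\geq\E^{-2L_k}$, and so $|F(t_0)|\geq\E^{-4qL_k}$.

On the other hand, $F$ is very small on $Z$. For $t\in Z\cap[-r,r]$, take a unit vector $v+w$, split as in \eqref{eq:schur}, with $\|(\hH-E)(v+w)\|\leq\eta$. Then $\rho\|w\|\leq\eta+C\|v\|$, which forces $\|v\|\geq c\rho$. By \eqref{eq:schur}, $D(t)$ has an eigenvalue at most $C\eta^2\rho^{-2}$. Hence $|F(t)|\leq C^q\eta^2\rho^{-2}\leq\eta$.

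Now apply \eqref{eq:cartan} with center $t_0$, $\varrho=r/10$, $K=5qL_k$ and $\xi=\E^{-2L_k^2}$. Since $q\leq(3N)^d$ and $L_k\leq N$, we get
\[
 |F(t)|\geq\exp(-CqL_k^3)\geq\exp(-CN^{d+3})>\eta
\]
on $[-r/20,r/20]$, outside a set of measure $r\E^{-2L_k^2}$. This proves \eqref{eq:local}.
\end{proof}

\section{Removing frequencies: Proof of Proposition~\ref{prop:annulus}}\label{sec:annulus}

In this section $B\geq2$, the number of variables is bounded in terms of $d$, and $C$ depends only on $d$. We use two standard facts.
\begin{enumerate}
\item[(S1)] Suppose a set is defined by a first-order formula with a bounded number of real variables, built from at most $B$ real polynomials of degree at most $B$. Then it has complexity at most $B^C$ \cite[Theorem 14.16]{BPR}.
\item[(S2)] Any $M$ real polynomials of degree at most $B$ on $\R^q$ realize at most $C_q(MB)^q$ sign vectors \cite{W,PR}.
\end{enumerate}
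Counting zeros shows that a subset of $\T$ of complexity at most $B$ is a union of at most $CB^2$ arcs, some of which may be points.

Let $Q(x,r)$ be the closed cube in a torus with center $x$ and radius $r$. For fixed $r$, the relation $y\in Q(x,r)$ has bounded complexity. So (S1) applies to sets defined by means of such cubes, uniformly in $r$. Let $\partial_rU$ be the set of $x$ for which $Q(x,r)$ meets both $U$ and its complement.

\begin{lemma}\label{lem:tube}
If $U\subseteq\T^m$ has complexity at most $B$ and $Q$ is a cube of radius $t\leq\frac12$, then $|Q\cap\partial_rU|\leq B^C(r/t)|Q|$.
\end{lemma}

\begin{proof}
Put $U_0=U$ and $U_j=U_{j-1}+[-r,r]e_j$. By (S1), $U_{j-1}$ meets each circle in direction $e_j$ in at most $B^C$ arcs. So $U_j\setminus U_{j-1}$ meets that circle in measure at most $2rB^C$. Integrating and summing over $j$ bounds $|Q\cap(U_m\setminus U)|$ as required. Now do the same for the complement of $U$.
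\end{proof}

The next lemma is the form of Bourgain's lemma on steep planes that we need. The point is that the term $N^{-1}$ does not get multiplied by the number of vectors $n$. For $I\subseteq\{1,\dots,d\}$, write $y_I=(y_j)_{j\in I}$.

\begin{lemma}\label{lem:steep}
Let $I\neq\emptyset$, let $S\subseteq\T^d\times\T^I$ have complexity at most $B$, and let $1\leq N\leq M$ and $r>0$. Consider those $\alpha$ for which the fiber $S(\alpha)$ contains no cube of radius $r$, but contains $(n\star\alpha)_I$ for some $n$ with $N\leq|n_j|\leq M$ for all $j\in I$. They form a set of measure at most $B^C(N^{-1}+M^Cr)$.
\end{lemma}

\begin{proof}
We may assume $Nr\leq\frac12$. By (S1), we may also delete from $S$ all fibers that contain a cube of radius $r$.

We first show that the fibers move slowly on average. Let $h(\alpha,\phi)$ be the Euclidean distance in $\R^{2\#I}$ from $\phi\in\T^I$ to $S(\alpha)$, with $h=0$ if the fiber is empty. It is $1$-Lipschitz in $\phi$. Put
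\[
 \omega(\alpha)=\max_\phi\ \sup_{\alpha'\in Q(\alpha,r)}|h(\alpha',\phi)-h(\alpha,\phi)|,
\]
and let $\phi(\alpha)\in\R^{2\#I}$ be the lexicographically first maximizer. For $\alpha'\in Q(\alpha,r)$,
\[
 |h(\alpha',\phi(\alpha))-h(\alpha,\phi(\alpha))|\leq|h(\alpha',\phi(\alpha'))-h(\alpha,\phi(\alpha))|+\|\phi(\alpha')-\phi(\alpha)\|.
\]
Thus $\omega(\alpha)\leq\sum_v\osc_{Q(\alpha,r)}v$, where $v$ runs over $h(\cdot,\phi(\cdot))$ and the coordinates of $\phi(\cdot)$. Each $v$ is bounded by $C$, and by (S1) the sets $\{v>y\}$ have complexity at most $B^C$. Lemma~\ref{lem:tube} gives
\begin{equation}\label{eq:slow}
 \int_{\T^d}\omega\,d\alpha\leq\sum_v\int_{-C}^{C}|\partial_r\{v>y\}|\,dy\leq B^Cr .
\end{equation}

For each admissible $n_I$, let $X_n=\{\alpha:(n\star\alpha)_I\in S(\alpha)\}$. This set has complexity at most $(BM)^C$. By Lemma~\ref{lem:tube}, the union of all the sets $\partial_rX_n$ has measure at most $(BM)^Cr$.

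It remains to consider $\alpha$ such that $Q(\alpha,r)\subseteq X_n$ for some $n$. Every $\phi$ in the cube $Q'=Q((n\star\alpha)_I,Nr)$ equals $(n\star\alpha')_I$ for some $\alpha'\in Q(\alpha,r)$. Then $h(\alpha',\phi)=0$, so $h(\alpha,\phi)\leq\omega(\alpha)$. The fiber $S(\alpha)$ is nonempty and contains no cube of radius $r$. It follows that $Q'\subseteq\partial_{r+\omega(\alpha)}S(\alpha)$, and Lemma~\ref{lem:tube} yields
\[
 r+\omega(\alpha)\geq B^{-C}Nr .
\]
This condition does not involve $n$. By \eqref{eq:slow} and Markov's inequality, it holds on a set of measure at most $B^C/N$.
\end{proof}

Lemma~\ref{lem:steep} sees only the large coordinates of $n$. The following observation lets us separate them from the small ones. Fix $K=2d+2$.

\begin{lemma}\label{lem:ramsey}
There is $J=J(d)$ with the following property. Let $v^1,\dots,v^J\in\Z_{\geq0}^d$ satisfy $\max_jv^s_j=s$. Then there are $I\neq\emptyset$ and $0\leq t_0<t_1<\dots<t_K\leq J$ such that, for $1\leq i\leq K$,
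\[
 v^{t_i}_j\leq t_0\quad(j\notin I),\qquad v^{t_i}_j\geq t_{i-1}+2\quad(j\in I).
\]
\end{lemma}

\begin{proof}
Otherwise, since each $v^s$ has finitely many possible values, K\"onig's lemma gives an infinite sequence containing no such configuration. Pass to a subsequence along which each coordinate either stays bounded, say by $t_0$, or tends to infinity. Let $I$ be the nonempty set of coordinates of the second kind. Choosing $t_1,\dots,t_K$ successively from the subsequence gives a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:annulus}]
Take $J$ from Lemma~\ref{lem:ramsey}. The integer $A$ is chosen at the end, and the constants $C$ do not depend on it. Put $r=N_J^{-A}$, and define $C_0$ by $p:=B^{-C_0}=r^{dK+1}$.

Suppose that $R$ is $p$-thin at $\alpha$ and that the conclusion fails for some $(\theta,E)$. Then each of the $J$ annuli contains a site $n$ with $(\theta+n\star\alpha,E,\alpha)\in R$. Apply Lemma~\ref{lem:ramsey} to the vectors $v_j=\min\{t\geq0:|n_j|\leq N_t\}$ of these sites. We obtain $I$, indices $t_0,\dots,t_K$, and $K$ of the sites, $n^1,\dots,n^K$, with
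\begin{equation}\label{eq:ladder}
 |n^i_j|\leq N_{t_0}\quad(j\notin I),\qquad N_{t_{i-1}+1}<|n^i_j|\leq N_{t_i}\quad(j\in I).
\end{equation}
Fix $I$, the indices, and the small coordinates $n^i_j$ with $j\notin I$. We estimate the measure of the set of $\alpha$ that can produce these data.

\emph{Step 1: eliminating $(\theta,E)$.} For $\phi\in\T^I$, let $\phi[i]\in\T^d$ have coordinates $\phi_j$ for $j\in I$ and $n^i_j\alpha_j$ for $j\notin I$. Define
\[
 S_K=\{(\alpha,\phi^1,\dots,\phi^K):\ \exists(\theta,E)\text{ with }(\theta+\phi^i[i],E,\alpha)\in R\text{ for all }i\}.
\]
By (S1), its complexity is at most $N_{t_0}^C$. We claim that if $R$ is $p$-thin at $\alpha$, then
\begin{equation}\label{eq:elim}
 |S_K(\alpha)|\leq B^Cp .
\end{equation}

Pick $j\in I$ and fix all coordinates other than $\phi^1_j,\dots,\phi^K_j$. Let $b=\lfloor1/(2p)\rfloor$, and restrict each $\phi^i_j$ to a coset $\Gamma_i$ of $b^{-1}\Z/\Z$. A pair $(\theta,E)$ determines the subsets $\Gamma_i'\subseteq\Gamma_i$ on which $(\theta+\phi^i[i],E,\alpha)\in R$. Each $\Gamma_i'$ lies in $CB^2$ arcs of length at most $p<1/b$, so it has at most $CB^2$ points.

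These subsets depend only on the signs of $KbB$ polynomials, of degree at most $B$, in the $2d+1$ ambient coordinates of $(\theta,E)$. By (S2), there are at most $B^Cb^{2d+1}$ possibilities for $(\Gamma_1',\dots,\Gamma_K')$. Hence $S_K(\alpha)$ contains at most $B^Cb^{K-1}$ of the $b^K$ points of $\Gamma_1\times\dots\times\Gamma_K$. Averaging over the cosets and over the fixed coordinates proves \eqref{eq:elim}.

\emph{Step 2: descending to $\alpha$.} For $i=K,\dots,1$, let $S_{i-1}$ be the set of those $(\alpha,\phi^1,\dots,\phi^{i-1})$ over which the fiber of $S_i$ contains a cube of radius $r$. All these sets have complexity at most $N_{t_0}^C$. By Fubini's theorem, $\alpha\in S_0$ implies $|S_K(\alpha)|\geq r^{dK}$. For large $A$ this is incompatible with \eqref{eq:elim}.

Our frequency $\alpha$ therefore lies outside $S_0$. On the other hand, with $\phi^h=(n^h\star\alpha)_I$ we have $(\alpha,\phi^1,\dots,\phi^K)\in S_K$. So for some $i$,
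\begin{equation}\label{eq:jump}
 (\alpha,\phi^1,\dots,\phi^{i-1})\notin S_{i-1},\qquad(\alpha,\phi^1,\dots,\phi^i)\in S_i .
\end{equation}

\emph{Step 3: counting.} Fix also $i$ and $n^1,\dots,n^{i-1}$, and write $t=t_{i-1}$. The set
\[
 S=\{(\alpha,\phi):(\alpha,(n^1\star\alpha)_I,\dots,(n^{i-1}\star\alpha)_I,\phi)\in S_i\}
\]
has complexity at most $N_t^C$. By \eqref{eq:ladder} and \eqref{eq:jump}, $\alpha$ belongs to the set of Lemma~\ref{lem:steep} for this $S$, with $N=N_{t+1}$ and $M=N_J$. That set has measure at most $N_t^C(N_{t+1}^{-1}+N_J^Cr)$.

Let $\mathcal E$ be the union of these sets over all the data we have fixed. There are at most $C$ choices of $I$, $t_0,\dots,t_K$ and $i$. Given these, there are at most $N_t^C$ choices of the small coordinates and of $n^1,\dots,n^{i-1}$. Consequently
\[
 |\mathcal E|\leq C\max_{0\leq t<J}\big(N_t^{C-A}+N_J^{C-A}\big)\leq1/B,
\]
provided $A\geq d+6$ is large enough in terms of $d$.
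\end{proof}

\section{Estimates for sequences: Proof of Proposition~\ref{prop:apriori}}\label{sec:apriori}

Both parts rest on a maximum principle.

\begin{lemma}\label{lem:max}
Let $U$ consist of $\ell$-regular sites, let $u$ be bounded, and put $g=(\hH-E)u$. Then for every $n$,
\[
 |u(n)|\leq\|u\|_{n,\ell}\leq\|\chi_{\Z^d\setminus U}u\|_{n,\ell}+2\E^\ell\|g\|_{n,\ell}.
\]
\end{lemma}

\begin{proof}
The triangle inequality gives $\E^{-|m-n|/\ell}\|\cdot\|_{m,\ell}\leq\|\cdot\|_{n,\ell}$. For $m\in U$, \eqref{eq:reg} therefore yields
\[
 \E^{-|m-n|/\ell}|u(m)|\leq\tfrac12\|u\|_{n,\ell}+\E^\ell\|g\|_{n,\ell}.
\]
The supremum defining $\|u\|_{n,\ell}$ equals either the supremum over $U$ or that over its complement. In both cases the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
If $\supp u\subseteq U$, the lemma gives $|u(n)|\leq2\E^\ell\|(\hH-E)u\|$ for all $n$. This proves (1).

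For (2), let $u$ be bounded and put $g=(\hH-E)u$, $X=\|u\|_{0,L}$ and $Y=\|g\|_{0,L}$. A site $m$ with $M/4\leq|m|\leq3M/4$ lies at distance at least $M/5$ from the complement of $U$. Since $L\geq M\geq2\ell$, Lemma~\ref{lem:max} gives for such $m$
\begin{equation}\label{eq:middle}
 |u(m)|\leq C\big(\E^{-M/(10\ell)}X+\E^\ell Y\big).
\end{equation}
Let $\chi$ be the indicator function of $\Lambda_{M/2}$. Then
\[
 (\hH-E)\chi u=\chi g+\lambda\sum_mu(m)[T,\chi]\delta_m,\qquad\|[T,\chi]\delta_m\|\leq C\E^{-c||m|-M/2|}.
\]
Use \eqref{eq:middle} for $M/4\leq|m|\leq3M/4$, and use $|u(m)|\leq\E^{|m|/L}X$ for all other $m$. The latter terms contribute at most $CM^d\E^{-cM}X$. Since $\ell$ is large, we obtain
\[
 |u(0)|\leq\frac{\|(\hH-E)\chi u\|}{\kappa(\Lambda_M)}\leq CM^d\exp(N^{d+4})\big(\E^{-M/(10\ell)}X+\E^\ell Y\big).
\]
Now $M/\ell\geq M^{(d+5)/(d+6)}$, while $\ell\leq N^{d+4}\leq M^{(d+4)/(d+6)}$. So the right side is at most $\frac12X+\E^MY$. As $M\leq L$, this gives \eqref{eq:reg} at $n=0$.
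\end{proof}

\end{document}
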